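\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb,algorithm,algorithmic}

\begin{document}

\title{A Short Proof of the Stretch Bounds for Spanners With Few Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $t(k)$ be the best stretch factor that a $k$-colorable graph can guarantee on all finite planar point sets. Bose, Carmi, Couture, Maheshwari, Smid and Zeh showed that $t(2)$, $t(3)$ and $t(4)$ equal $3$, $2$ and $\sqrt2$. They also bounded $t(k)$ for larger $k$, and showed that linearly many edges suffice at the cost of a factor $1+\epsilon$. The hard step of their proof is the planarity of a greedy graph, which they establish by a computer-checked case analysis. We replace this step by triangle inequalities and Stewart's theorem, and give a short proof of the whole theorem and of its on-line counterpart. Beyond elementary geometry we use only Gr\"otzsch's theorem and the four color theorem, as the original proof does.
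\end{abstract}

\section{Introduction}

Let $P$ be a finite subset of the plane, and write $|pq|$ for Euclidean distance. A straight-line graph on $P$ is a \emph{$t$-spanner} if it joins every two points $p,q\in P$ by a path of length at most $t|pq|$. It is \emph{$k$-chromatic} if it has a proper coloring with at most $k$ colors. Bose \emph{et al.}~\cite{bose} posed two problems, for $k\ge2$.

\begin{problem}
Find the infimum $t(k)$ of those $t$ for which every finite planar set has a $k$-chromatic $t$-spanner.
\end{problem}

\begin{problem}
Find the corresponding infimum $t'(k)$ when the points arrive one by one and a deterministic algorithm must color each of them irrevocably on arrival.
\end{problem}

Their answers appear in Table~\ref{tab}. Their main theorem consists of the bounds on $t(k)$, together with the existence of $k$-chromatic $(1+\epsilon)t(k)$-spanners of linear size.

Its difficult part is $t(3)\le2$. The proof in~\cite{bose} builds a greedy triangle-free graph and must show that no two edges cross. It does so in coordinates, with four regions for an endpoint, further subcases, and two-variable inequalities between radicals that are verified with Maple. Our main contribution is a short proof that the same graph is plane (Lemmas~\ref{lem:greedy}--\ref{lem:plane}). It uses only the lengths of the four pieces into which two crossing edges would cut each other.

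Three other steps also become simpler. A single first-fit rule replaces the separate algorithms for $k=2$, for $k>4$ and for the on-line problem. The linear size bound no longer needs the pruning theorem of Gudmundsson \emph{et al.}~\cite{glns} or well-separated pairs. The lower bound for $k>4$ follows from one projection formula.

Section~\ref{sec:ellipse} reduces both problems to coloring. Section~\ref{sec:off} proves the main theorem, Section~\ref{sec:on} treats the on-line problem, and Section~\ref{sec:concl} concludes.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
 & $k=2$ & $k=3$ & $k=4$ & $k>4$\\ \hline
$t(k)$ & $3$ & $2$ & $\sqrt2$ &
 between $1/\cos\frac{\pi}{k+1}$ and $1+2\sin\frac{\pi}{2(k-1)}$\\ \hline
$t'(k)$ & $3$ & $1+\sqrt3$ & $1+\sqrt2$ &
 between $1/\cos\frac{\pi}{k}$ and $1+2\sin\frac{\pi}{k}$\\ \hline
\end{tabular}
\medskip
\caption{The bounds of~\cite{bose}, all of which are proved below.}
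\label{tab}
\end{table}

\paragraph{Motivation and earlier work:}
The problems come from wireless networks, where colors are transmission slots~\cite{bose}. Later papers~\cite{kpartite,fung} sparsify a complete multipartite graph whose coloring is given in advance. We know of no later proof of the bounds in Table~\ref{tab}. Planarity criteria for empty region graphs~\cite{erg} do not apply directly, because the ellipse of a greedy edge may contain other points.

From~\cite{bose} we keep the ellipse reformulation, the greedy graph, the use of empty disks, the bottom-to-top sweep and the off-line lower bound configurations. We assume none of the lemmas of that paper. Like it, we use two theorems about abstract graphs: every triangle-free planar graph is $3$-colorable (Gr\"otzsch~\cite{grotzsch}), and every planar graph is $4$-colorable~\cite{ah,rsst}.

\section{The $t$-Ellipse Property}\label{sec:ellipse}

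For $t\ge1$ and $p\ne q$, put $E_t(p,q)=\{x:|px|+|xq|\le t|pq|\}$.

\begin{definition}[\cite{bose}]
A coloring of $P$ has the \emph{$t$-ellipse property} if $P\cap E_t(p,q)$ carries at least two colors for all distinct $p,q\in P$.
\end{definition}

\begin{proposition}\label{prop:equiv}
Every proper coloring of a $t$-spanner has the $t$-ellipse property. Conversely, if a coloring has this property, then its bichromatic pairs form a $t$-spanner.
\end{proposition}
\begin{proof}
A path from $p$ to $q$ of length at most $t|pq|$ stays in $E_t(p,q)$, and its first edge has two colors. Conversely, join $p$ to $q$ directly if their colors differ, and otherwise through a point of another color in $E_t(p,q)$. \qed
\end{proof}

Call a pair $pq$ \emph{$t$-forced} if $E_t(p,q)$ contains no third point of $P$. The $t$-ellipse property makes such a pair bichromatic. We have two tests, both immediate from the possible lengths of a path $p,r,q$.
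\begin{itemize}
\item[(F1)] If all distances in $P$ are at least $1$, then every pair with $|pq|<2/t$ is $t$-forced.
\item[(F2)] Let $s>1$. If every distance in $P$ is either $\rho$ or at least $s\rho$, and $P$ has no equilateral triangle of side $\rho$, then the pairs at distance $\rho$ are $t$-forced for $t<1+s$.
\end{itemize}

For upper bounds we use a standard inequality; see~\cite{ns}.

\begin{proposition}\label{prop:angle}
If $0<|pr|\le|pq|$ and $\angle rpq\le\theta\le\pi$, then
\[ |pr|+|rq|\le|pq|+2\sin(\theta/2)\,|pr|. \]
In particular, $r\in E_t(p,q)$ for $t=1+2\sin(\theta/2)$.
\end{proposition}
\begin{proof}
Take $r'$ on the segment $pq$ with $|pr'|=|pr|$. Then $|rq|\le|rr'|+|r'q|\le2\sin(\theta/2)|pr|+|pq|-|pr|$. \qed
\end{proof}

To obtain few edges, we start from a sparse spanner that ignores the colors and reroute its monochromatic edges.

\begin{proposition}\label{prop:sparse}
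Fix $\epsilon>0$. If a coloring of $P$ has the $t$-ellipse property, then $P$ has a $(1+\epsilon)t$-spanner with $O(|P|)$ edges, all of them bichromatic.
\end{proposition}
\begin{proof}
Choose $m\ge7$ with $2\sin(\pi/m)\le\epsilon/(1+\epsilon)$. Divide the plane around each $p\in P$ into $m$ cones of angle $2\pi/m$, and join $p$ to a nearest other point in each cone that has one. This is Yao's graph~\cite{yao}. If $r$ is the point chosen in the cone of $p$ that contains $q$, then Proposition~\ref{prop:angle} gives $|rq|\le|pq|-|pr|/(1+\epsilon)$. By induction on the distance, the graph has a path from $p$ to $q$ of length at most $|pr|+(1+\epsilon)|rq|\le(1+\epsilon)|pq|$.

Now replace each monochromatic edge $pq$ by two edges through a point of another color in $E_t(p,q)$. Path lengths grow by a factor of at most $t$, and there are at most $2m|P|$ edges. \qed
\end{proof}

\section{Upper and lower bounds on $t(k)$}\label{sec:off}

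We take $k=2$, $3$, $4$ and $k>4$ in turn, with each upper bound followed by a lower bound. The rule used for two colors is stated for all $k$, since we need it again later.

\begin{algorithm}
\caption{First Fit}\label{alg:ff}
\begin{algorithmic}[1]
\REQUIRE an ordered point set $P$, an integer $k\ge2$, a real $t\ge1$
\FOR{each $p\in P$ in order}
\STATE give $p$ the least color in $\{1,\dots,k\}$ for which the points seen so far keep the $t$-ellipse property
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ff}
Algorithm~\ref{alg:ff} always finds a color if
\begin{itemize}
\item[(a)] $t=1+2\sin\frac\pi k$ and the order is arbitrary, or
\item[(b)] $t=1+2\sin\frac{\pi}{2(k-1)}$ and the order is by nondecreasing height.
\end{itemize}
In particular, $t(2)\le3$.
\end{lemma}
\begin{proof}
Suppose that every color fails at $p$. Adding $p$ cannot spoil a pair of earlier points. So for each color $i$ there is an earlier point $q_i$ such that all earlier points in $E_t(p,q_i)$, including $q_i$, have color $i$. Two of $q_1,\dots,q_k$ subtend an angle of at most $2\pi/k$ at $p$. In case (b) they all lie in the closed half-plane below $p$, so two subtend at most $\pi/(k-1)$. By Proposition~\ref{prop:angle}, the nearer of the two lies in the ellipse of the farther. This is a contradiction, since their colors differ. \qed
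\end{proof}

\begin{lemma}
$t(2)\ge3$.
\end{lemma}
\begin{proof}
Let $t<3$. The diagonals of a regular $n$-gon of side $1$ have length at least $2\cos(\pi/n)$. For large odd $n$, its sides therefore form an odd cycle of $t$-forced pairs, by (F2). \qed
\end{proof}

For three colors we use the greedy graph of~\cite{bose}. Note that once a pair $pq$ has been scanned, $E_2(p,q)$ contains an edge of $G$.

\begin{algorithm}
\caption{Greedy Graph}\label{alg:greedy}
\begin{algorithmic}[1]
\STATE start with the edgeless graph $G$ on $P$
\FOR{each pair $pq$, by nondecreasing length, with ties broken arbitrarily}
\STATE insert $pq$ unless $E_2(p,q)$ already contains both ends of an edge of $G$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
The graph $G$ is triangle-free. Moreover, every edge $pq$, with its ends in either order, and every $u\in P\setminus\{p,q\}$ satisfy
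\begin{equation}\label{eq:key}
2|pu|+|uq|>2|pq|.
\end{equation}
\end{lemma}
\begin{proof}
The last edge inserted in a triangle would be a longest one. Its ellipse would then contain the other two edges, which prevents the insertion.

If (\ref{eq:key}) fails, then $|pu|<|pq|$, so $E_2(p,u)$ contained an edge before $pq$ was scanned. But every $x\in E_2(p,u)$ satisfies
\[ |px|+|xq|\le|px|+|xu|+|uq|\le2|pu|+|uq|\le2|pq|. \]
That edge therefore lay in $E_2(p,q)$, and $pq$ would not have been inserted. \qed
\end{proof}

\begin{lemma}\label{lem:disk}
Let $z$ divide the segment $pq$ into pieces $a=|pz|>0$ and $b=|zq|>0$. If $|zx|^2\le3ab$, then $x\in E_2(p,q)$.
\end{lemma}
\begin{proof}
Put $w=|zx|$ and $\varphi=\angle pzx$. Then $|px|^2=a^2+w^2-2aw\cos\varphi$ and $|xq|^2=b^2+w^2+2bw\cos\varphi$. We apply the Cauchy--Schwarz inequality and cancel the cosines (this cancellation is Stewart's theorem):
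\[
(|px|+|xq|)^2\le(a+b)\left(\frac{|px|^2}{a}+\frac{|xq|^2}{b}\right)
=(a+b)^2\left(1+\frac{w^2}{ab}\right)\le4|pq|^2 .
\]
\qed
\end{proof}

\begin{lemma}\label{lem:plane}
The graph $G$ is plane.
\end{lemma}
\begin{proof}
By (\ref{eq:key}), no point of $P$ lies in the interior of an edge. So suppose that edges $pq$ and $uv$, with four distinct ends, share an interior point $z$, and that $uv$ was inserted first. Name the ends so that
\[ a=|pz|\le b=|zq|,\qquad c=|uz|\le d=|zv|. \]
The order of insertion gives $c+d\le a+b$. Apply (\ref{eq:key}) to the edge $pq$ and the point $u$, and then to the edge $uv$ and the point $p$. Bounding each distance by the route through $z$, we get
\begin{align*}
2(a+c)+(c+b)&>2(a+b), &&\text{that is, } 3c>b,\\
2(c+a)+(a+d)&>2(c+d), &&\text{that is, } 3a>d.
\end{align*}
We claim that $d^2<3ab$. If $d\le b$, this follows from $d<3a$. Otherwise $b<d\le a+b\le2b$ and $3a\ge3(c+d-b)>3d-2b$, so
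\[ 3ab>(3d-2b)b=d^2+(d-b)(2b-d)\ge d^2 . \]
Since $c\le d$, Lemma~\ref{lem:disk} puts both $u$ and $v$ in $E_2(p,q)$. Hence $pq$ would not have been inserted. \qed
\end{proof}

\begin{lemma}\label{lem:three}
$t(3)\le2$.
\end{lemma}
\begin{proof}
By Gr\"otzsch's theorem, $G$ has a proper $3$-coloring. Every $E_2(p,q)$ contains an edge of $G$, and hence two colors. \qed
\end{proof}

\begin{lemma}
$t(3)\ge2$.
\end{lemma}
\begin{proof}
Let $t<2$, and let $n$ be large and not divisible by $3$. On each side $p_ip_{i+1}$ of a regular $n$-gon of side $1$, erect an outward equilateral triangle with apex $q_i$. The $q_i$ form a larger concentric regular $n$-gon, whose side $2\sin(\pi/6+\pi/n)$ tends to $1$. The inner vertices nearest to $q_i$ are $p_i$ and $p_{i+1}$, so all distances are at least $1$. By (F1), any three consecutive terms of the cyclic sequence $p_1,q_1,\dots,p_n,q_n$ need distinct colors. A $3$-coloring would thus repeat with period exactly $3$, which does not divide $2n$. \qed
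\end{proof}

For four colors we use the familiar Delaunay argument~\cite{elrs,bose}, in a form that needs no general position.

\begin{lemma}\label{lem:four}
$t(4)\le\sqrt2$.
\end{lemma}
\begin{proof}
Join $u,v\in P$ if some closed disk meets $P$ in exactly $\{u,v\}$. By convexity, no edge passes through a third point. Let $pq$ and $uv$ be edges with four distinct ends, whose disks have centers $o,o'$ and radii $\rho,\rho'$. The affine function $(|xo|^2-\rho^2)-(|xo'|^2-\rho'^2)$ of $x$ is negative at $p,q$ and positive at $u,v$, so these edges are disjoint. The graph is therefore plane and has a proper $4$-coloring.

Now let $p,q\in P$ be distinct, and let $D$ be the closed disk with diameter $pq$. Its points satisfy $|px|^2+|xq|^2\le|pq|^2$, so $D\subseteq E_{\sqrt2}(p,q)$. The center of $D$ is strictly closer to all points of $P\cap D$ than to any point of $P\setminus D$. Choose a nearby point for which this is still true and whose distances to the points of $P$ are distinct. Its two nearest points in $P$ lie in $D$ and form an edge, so their colors differ. \qed
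\end{proof}

\begin{lemma}
$t(4)\ge\sqrt2$.
\end{lemma}
\begin{proof}
Let $t<\sqrt2$, and let $n$ be large and odd. Take a regular $n$-gon $p_1\cdots p_n$ of side $1$, and place $q_i$ one unit radially outward from $p_i$. All distances are at least $1$. The quadrilateral $p_ip_{i+1}q_{i+1}q_i$ tends to a unit square, whose diameter is $\sqrt2<2/t$. By (F1), its corners need four distinct colors. In a $4$-coloring, the color sets of $\{p_i,q_i\}$ and $\{p_{i+1},q_{i+1}\}$ would be complementary for every $i$, which is impossible for odd $n$. \qed
\end{proof}

For $k>4$ the upper bound is Lemma~\ref{lem:ff}(b), so only the lower bound remains.

\begin{lemma}\label{lem:polygon}
For $m\ge3$ and $t<1/\cos\frac\pi m$, all pairs of vertices of a regular $m$-gon are $t$-forced. Hence $t(k)\ge1/\cos\frac{\pi}{k+1}$.
\end{lemma}
\begin{proof}
In a triangle $pqr$ of vertices, the angles $\alpha$ at $p$ and $\beta$ at $q$ are inscribed angles, so both are at least $\pi/m$. Thus $|pq|=|pr|\cos\alpha+|rq|\cos\beta\le(|pr|+|rq|)\cos\frac\pi m$. For the second statement take $m=k+1$. \qed
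\end{proof}

We can now collect the main theorem of~\cite{bose}.\footnote{The summary theorem in the arXiv version of~\cite{bose} prints $k+1$ in the upper bound for $k>4$. We read this as a misprint: the introduction, the table and the lemma proved there all have $k-1$, and that is the bound proved here.}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item We have $t(2)=3$, $t(3)=2$, $t(4)=\sqrt2$ and, for $k>4$,
\[ 1/\cos\frac{\pi}{k+1}\le t(k)\le1+2\sin\frac{\pi}{2(k-1)}. \]
\item For every finite $P$, the complete $k$-partite graph of the coloring constructed above meets the stated upper bound. For fixed $\epsilon>0$, it has a subgraph with $O(|P|)$ edges that meets $1+\epsilon$ times this bound.
\item For $k\ge2$ and fixed $\epsilon>0$, every finite $P$ has a $k$-chromatic $(1+\epsilon)t(k)$-spanner with $O(|P|)$ edges.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two items follow from the lemmas of this section and Propositions~\ref{prop:equiv} and~\ref{prop:sparse}. Since $P$ has only finitely many $k$-colorings, the best of them has the $t(k)$-ellipse property. Proposition~\ref{prop:sparse} then gives the third item. \qed
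\end{proof}

\begin{remark}
These arguments also cover the particular colorings used in~\cite{bose}. For $k=3$ the coloring is the same. For $k=4$, the graph of Lemma~\ref{lem:four} is contained in every Delaunay triangulation. The minimum spanning tree coloring ($k=2$) gives each point a color different from that of a nearest neighbor, and the cone coloring ($k>4$) does so in each of $k-1$ equal cones below the point. Proposition~\ref{prop:angle} applies to these with $\theta=\pi$ and $\theta=\pi/(k-1)$.
\end{remark}

\section{Upper and lower bounds on $t'(k)$}\label{sec:on}

Algorithm~\ref{alg:ff} is on-line, so Lemma~\ref{lem:ff}(a) already gives all the upper bounds. For the lower bounds, note that the input may stop at any time. A pair that is $t$-forced in some prefix must therefore be bichromatic. As in~\cite{bose}, the adversary obtains a regular $k$-gon with $k$ colors and then presents its center. For $k=3$ we find the triangle by the parity count of Sperner's lemma. For $k\ge4$ we follow the plan of~\cite{bose}.

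\begin{lemma}
$t'(3)\ge1+\sqrt3$.
\end{lemma}
\begin{proof}
Let $t<1+\sqrt3$. In the unit triangular lattice, take a triangle of side $4$ and cut off its three corner cells. Present the nine lattice points on the boundary of the resulting hexagon. Nonconsecutive ones are at least $\sqrt3$ apart, so by (F2) the boundary cycle is properly colored. An even number of its edges meet color $3$, so an odd number have colors $\{1,2\}$.

Next present the three interior lattice points. Count the $\{1,2\}$-edges cell by cell. Interior edges are counted twice, so some cell has an odd number of them, and this cell has all three colors. Present its center. It is at distance $1/\sqrt3$ from the three corners, and all other distances are at least $1$. By (F2), no color is available. \qed
\end{proof}

\begin{lemma}
$t'(4)\ge1+\sqrt2$.
\end{lemma}
\begin{proof}
Let $t<1+\sqrt2$, and present
\[ p_1,\dots,p_7=(-2,0),\ (2,0),\ (0,2),\ (0,0),\ (-1,1),\ (1,1),\ (0,1). \]
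The first two points get different colors. Test (F2) applies with $s=\sqrt2$ to the prefixes of lengths $3,4,6,7$, with $\rho=2\sqrt2,\,2,\,\sqrt2,\,1$ respectively. The first two of these prefixes show that $p_1,\dots,p_4$ get four colors. The third separates $p_5$ from $p_1,p_3,p_4$, and $p_6$ from $p_2,p_3,p_4$. So $p_5$ repeats the color of $p_2$, and $p_6$ that of $p_1$. The last separates $p_7$ from $p_3,\dots,p_6$, which leaves no color. \qed
\end{proof}

\begin{lemma}
$t'(k)\ge1/\cos\frac\pi k$ for $k>4$.
\end{lemma}
\begin{proof}
Let $t<1/\cos\frac\pi k$, and present a regular $k$-gon of circumradius $1$. By Lemma~\ref{lem:polygon}, it receives all $k$ colors. Then present its center. A path from the center to a vertex through another vertex has length at least $1+2\sin\frac\pi k\ge1+\tan\frac\pi k\ge1/\cos\frac\pi k$. So all $k$ radii are $t$-forced, and no color is available. \qed
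\end{proof}

Together with $t'(2)\ge t(2)=3$, these lemmas give the on-line theorem of~\cite{bose}. The size bounds follow from Proposition~\ref{prop:sparse}, applied after all points have been colored.

\begin{theorem}
We have $t'(2)=3$, $t'(3)=1+\sqrt3$, $t'(4)=1+\sqrt2$, and $1/\cos\frac\pi k\le t'(k)\le1+2\sin\frac\pi k$ for $k>4$. Algorithm~\ref{alg:ff} attains the upper bounds. For fixed $\epsilon>0$, the spanner given by any on-line coloring can be reduced to $O(|P|)$ edges at the cost of a factor $1+\epsilon$ in stretch.
\end{theorem}

\section{Conclusion}\label{sec:concl}

The geometry behind $t(3)\le2$ comes down to two facts. Inequality~(\ref{eq:key}) keeps a crossing away from the ends of both edges, and Lemma~\ref{lem:disk} then places the earlier edge inside the ellipse of the later one. No coordinates or computer algebra are needed for this step.

We have not removed the two planar coloring theorems, and it would be interesting to know whether geometry can replace Gr\"otzsch's theorem in Lemma~\ref{lem:three}. The gaps for $k>4$, raised in~\cite{bose}, are unchanged.

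\end{document}
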